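\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of the Instability of the Ergodic Theorem
under Small Violations of Algorithmic Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
V'yugin proved, by cutting and stacking, that Birkhoff's ergodic theorem can
fail for a sequence whose deficiency of randomness grows arbitrarily slowly.
We give a one-page proof. The transformation is the Bernoulli shift with
renumbered coordinates, the observable is a single bit, and the values
observed along the trajectory can be prescribed at will.

We also give elementary proofs of his companion results on non-ergodic
transformations, the Shannon--McMillan--Breiman theorem and universal codes.
\end{abstract}

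\section{Introduction}

Let $\Omega$ be the space of infinite binary sequences with the uniform
measure $L$. We write $\omega^n=\omega_1\dots\omega_n$ and denote monotone
complexity by $Km$; definitions are collected in Appendix~\ref{app}.
The difference $n-Km(\omega^n)$ is the deficiency of randomness. It is
bounded exactly when $\omega$ is Martin-L\"of random.

Some laws of probability tolerate an unbounded deficiency. By results of
Schnorr~\cite{Sch71} and Vovk~\cite{Vov87}, a deficiency $o(n)$ is harmless
for the law of large numbers, and $o(\log\log n)$ is harmless for the law of
the iterated logarithm.

For a computable measure preserving transformation $T$ and a computable
function $f$, the averages
\begin{equation}\label{aver}
\frac1n\sum_{i=0}^{n-1}f(T^i\omega)
\end{equation}
converge at every Martin-L\"of random $\omega$ (V'yugin~\cite{Vyu98}).
Here, however, no unbounded computable rate of growth of the deficiency is
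harmless for all ergodic $T$. V'yugin first found this for stationary
measures~\cite{Vyu01}. The form for transformations preserving $L$ is the
main theorem of~\cite{Vyu11} (Theorem~2 there). Its proof, in~\cite{Vyu11}
and in the later version~\cite{Vyu16}, builds $T$ by cutting and stacking,
derives ergodicity from two lemmas of Shields, and steers a point through the
resulting towers.

Our proof rests on two observations. First, prescribing one bit of $\omega$
costs at most one unit of deficiency, so the bits on a sufficiently sparse set
$A$ can be prescribed arbitrarily. Second, after a renumbering of coordinates,
the two-sided shift brings precisely the bits of $A$, one after another, to
the place where $f$ reads them.

The closest earlier idea is due to G\'acs, Hoyrup and Rojas~\cite{GHR11}.
Strengthening a result of Schnorr, they make any sequence that is not Schnorr
random atypical for the shift by applying a computable isomorphism, whose
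construction is the technical part of their proof. We too use a conjugate of
a shift. Since we may choose the point after the transformation, a permutation
of coordinates suffices and no test of randomness is needed. Viewing the
two-sided shift as a computable map of $\Omega$ is standard (see Bienvenu et
al.~\cite{BDHMS12}), and so is following a non-increasing path of a
supermartingale (see~\cite{DH10}). What is new, to our knowledge, is to place
the future of the shift on a sparse set.

The results are stated in Section~\ref{results}. The main theorem is proved in
Sections~\ref{constr} and~\ref{proof-1}. Sections~\ref{proof-2}
and~\ref{proof-3}, which are not needed for it, treat the remaining
instability theorems of~\cite{Vyu11}.

\section{Instability theorems}\label{results}

An {\it order} is a computable nondecreasing unbounded function $\sigma(n)$
with nonnegative integer values.\footnote{Nonnegativity is implicit
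in~\cite{Vyu11}. Integrality is no restriction, since a nonnegative computable
nondecreasing unbounded real-valued function is bounded from below by an
order. Logarithms are binary.}

\begin{theorem}\label{th-1}
For every order $\sigma$ there are a computable ergodic transformation $T$
preserving $L$ and a computable indicator function $f$ with the following
property. For any bits $\beta_0,\beta_1,\dots$ there is an $\omega\in\Omega$
such that
\begin{equation}\label{defic}
Km(\omega^n)\ge n-\sigma(n)\quad\mbox{for all }n
\end{equation}
and $f(T^i\omega)=\beta_i$ for all $i\ge0$. In particular, for some $\omega$
satisfying (\ref{defic}) the averages (\ref{aver}) have lower limit $0$ and
upper limit $1$.
\end{theorem}

This contains Theorem~2 of~\cite{Vyu11}, which asserts that the limit does not
exist. Our $T$ is moreover a homeomorphism, defined at every point.
The transformation has to depend on $\sigma$: for a fixed ergodic $T$ and a
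fixed $f$, some order is harmless~\cite{Vyu16}.

Without ergodicity one transformation serves all orders. This is Theorem~3
of~\cite{Vyu11}, where the proof is only outlined; see also Franklin and
Towsner~\cite{FT14}, who use cutting and stacking to violate the ergodic
theorem at any given point that is not Martin-L\"of random. As in those
papers, the transformation is defined almost everywhere.

\begin{theorem}\label{th-2}
There is a computable transformation $T$ preserving $L$ such that for every
order $\sigma$ there are a sequence $\omega$ satisfying (\ref{defic}) and a
computable indicator function $f$ for which the averages (\ref{aver}) have
lower limit at most $1/4$ and upper limit at least $3/4$.
\end{theorem}
The proof is in Section~\ref{proof-2}.

A {\it code} is a computable sequence of one-to-one maps $\phi_n$ from
$\{0,1\}^n$ onto prefix-free sets of strings. It is {\it universal} if
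$l(\phi_n(\omega^n))/n\to H$ almost surely for every computable stationary
ergodic measure, where $H$ is the entropy of the measure and $l$ denotes
length. Universal codes exist~\cite{ZL78}. By the algorithmic
Shannon--McMillan--Breiman theorem (see~\cite{Hoy12}), $Km(\omega^n)/n\to H$
for each sequence that is Martin-L\"of random for such a measure.

\begin{theorem}\label{th-3}
For every order $\sigma$ and every $\epsilon>0$ there are a computable
stationary ergodic measure $P$ with entropy $0<H\le\epsilon$ and a sequence
$\omega$ such that
\begin{equation}\label{defic-P}
Km(\omega^n)\ge-\log P(\omega^n)-\sigma(n)\quad\mbox{for all }n,
\end{equation}
and the ratio $Km(\omega^n)/n$, as well as the ratio $l(\phi_n(\omega^n))/n$
for every universal code, has lower limit at most $\epsilon$ and upper limit
at least $1$.
\end{theorem}

This contains Theorems~4 and~5 of~\cite{Vyu11}, which go back
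to~\cite{Vyu03}. There the bound on the upper limit is $1/4$, and $\omega$
depends on the code. The proof is in Section~\ref{proof-3}.

\section{Construction}\label{constr}

Fix an order $\sigma$. Choose a computable sequence of positive integers
$a_0,a_1,\dots$ with $a_{i+1}\ge a_i+2$ and $\sigma(a_i)\ge i+1$.
The set $A=\{a_0,a_1,\dots\}$ is decidable, and
\begin{equation}\label{sparse}
|A\cap[1,n]|\le\sigma(n)\quad\mbox{for all }n,
\end{equation}
because $a_i\le n$ implies $i+1\le\sigma(n)$. Infinitely many positive
integers lie outside $A$. List them in increasing order as
$a_{-1},a_{-2},\dots$. Then $i\mapsto a_i$ is a computable bijection from
$\mathbb Z$ onto the positive integers. Define
$$
(T\omega)_{a_i}=\omega_{a_{i+1}}\quad(i\in\mathbb Z),
\qquad f(\omega)=\omega_{a_0}.
$$

{\it Properties of the construction}. The map $T$ is a computable permutation
of coordinates, so it is a computable homeomorphism and preserves $L$.
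If we call $\omega_{a_i}$ the $i$th coordinate, then $T$ is the two-sided
Bernoulli shift. Hence it is ergodic: if $C$ and $D$ depend on finitely many
coordinates, then $C$ and $T^{-n}D$ are independent for all large $n$.
Finally,
\begin{equation}\label{read}
f(T^i\omega)=\omega_{a_i}\quad\mbox{for all }i\ge0.
\end{equation}

\section{Proof of Theorem~\ref{th-1}}\label{proof-1}

Let $Q(x)$ be the probability that the machine defining $Km$, run on fair
random bits, prints a sequence beginning with $x$. Directly from this
definition (see Section~\ref{random}),
\begin{equation}\label{semi}
2^{-Km(x)}\le Q(x)\le1,\qquad Q(x0)+Q(x1)\le Q(x).
\end{equation}

\begin{proposition}\label{prescribe}
Let $A$ be any set satisfying (\ref{sparse}). Every assignment of bits to the
positions in $A$ extends to a sequence $\omega$ satisfying (\ref{defic}).
\end{proposition}
{\it Proof}. Choose the bits of $\omega$ from left to right. At a position in
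$A$ take the assigned bit; by (\ref{semi}), $Q$ does not increase. At any other
position take a bit that gives the smaller value of $Q$; by (\ref{semi}), $Q$
is at least halved. At least $n-\sigma(n)$ of the first $n$ positions are of
the second kind. Therefore
$$
2^{-Km(\omega^n)}\le Q(\omega^n)\le2^{-(n-\sigma(n))}.\qquad\triangle
$$

Apply the proposition to the assignment $\omega_{a_i}=\beta_i$, $i\ge0$.
The resulting $\omega$ satisfies (\ref{defic}), and $f(T^i\omega)=\beta_i$ by
(\ref{read}).

For the last assertion, let $\beta_i=1$ exactly when $k!\le i<(k+1)!$ for some
even $k$. At $n=(k+1)!$ the average (\ref{aver}) is at least $k/(k+1)$ if $k$
is even, and at most $1/(k+1)$ if $k$ is odd. Theorem~\ref{th-1} is proved.
$\triangle$

\medskip
Slow convergence plays no part in this example. Under $L$ the values
$f(T^i\omega)$ are independent fair bits, so large deviations of the averages
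are exponentially rare. The instability arises because a short piece of the
trajectory reads bits spread over a very long prefix of $\omega$.

\section{Proof of Theorem~\ref{th-2}}\label{proof-2}

As in the outline in~\cite{Vyu11}, we run all partial computable functions
$\sigma_1,\sigma_2,\dots$ at once. We do this with a skew product over the
binary adding machine.

{\it Construction}. Write $\omega=b_1y_1b_2y_2\dots$, and regard $y$ as the
$2$-adic integer $\sum_jy_j2^{j-1}$. Put $n_{e,0}=0$. For $k\ge1$, let
$n_{e,k}$ be the least $n>n_{e,k-1}+k+1$ such that some computation
$\sigma_e(m)$ with $m\le n$ halts within $n$ steps with a value at least
$4k^2$. If there is no such $n$, the sequence stops. Its terms below any given
bound can be listed effectively.

Let $z_{e,k}(y)=1$ if the $k+2$ digits $y_j$ with $n_{e,k}<j\le n_{e,k}+k+2$
are all zero, and $z_{e,k}(y)=0$ otherwise. Define $T(b,y)=(b',y+1)$, where
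$$
b'_e=b_e+\sum_{k\ge1}\bigl(z_{e,k}(y+1)-z_{e,k}(y)\bigr)\pmod2.
$$
If $y$ has its first zero at position $m$, then $y$ and $y+1$ agree beyond
$m$, and only terms with $n_{e,k}<m$ contribute. So $T$ is computable outside
the null set $y=111\dots$. The map $y\mapsto y+1$ preserves the uniform
measure, and so does $b\mapsto b'$ for each fixed $y$. Hence $T$
preserves $L$.

{\it Choice of $\omega$}. Let $\sigma=\sigma_e$ be an order, and put
$f(\omega)=b_e$. Omit the index $e$ from $n_{e,k}$ and $z_{e,k}$. All the $n_k$
are defined, and $\sigma(n_k)\ge4k^2$. For each $k\ge1$ prescribe the group of
digits $y_j=0$, $n_k\le j\le n_k+k+2$. If the $k$th group is the last one to
meet $\omega^n$, then $n\ge n_k$, and $\omega^n$ contains at most
$\sum_{j=1}^k(j+3)\le4k^2\le\sigma(n)$ prescribed bits. So
Proposition~\ref{prescribe} gives such an $\omega$ satisfying (\ref{defic}).
Since $y$ has infinitely many zeros, all iterates $T^i\omega$ are defined.
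By telescoping,
$$
f(T^i\omega)=b_e+\sum_{j\ge1}\bigl(z_j(y+i)-1\bigr)\pmod2.
$$

Fix $k$, and let $0\le i<N=2^{n_k-1}$. As $y_{n_k}=0$, adding $i$ changes no
digit beyond position $n_k$. Thus the terms with $j\ge k$ vanish.
For $j<k$ the function $z_j$ depends only on the first $n_k-1$ digits, and
$y+i$ runs through all residues modulo $N$. So $z_j(y+i)=1$ for exactly a
fraction $2^{-j-2}$ of these $i$. Since $\sum_{j\ge1}2^{-j-2}=1/4$, we get
$$
f(T^i\omega)=b_e+k-1\pmod2
$$
for at least three quarters of the $i<N$. As $k$ increases, the averages at
these times $N$ are alternately at most $1/4$ and at least $3/4$.
$\triangle$

\section{Proof of Theorem~\ref{th-3}}\label{proof-3}

We keep V'yugin's idea of a source of low entropy with rare long stretches of
fair coin tossing. The stretches are now produced by independent periodic
signals with random phases.

{\it Construction}. Let $h$ be the binary entropy function, and fix $m\ge3$
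with $h(2^{-m})\le\epsilon$. Choose a computable sequence of primes
$N_m<N_{m+1}<\dots$ growing so fast that the integers
$t_k=\lfloor4^{-k}N_k\rfloor$ are positive and increasing, and
\begin{equation}\label{speed}
\sigma(t_k)\ge(k+1)^2+2.
\end{equation}
Put $r_k=2^kt_k$, so that $r_k\le2^{-k}N_k$.

Take independent random variables: phases $\theta_k$ uniform on
$\{0,\dots,N_k-1\}$ for $k\ge m$, and fair bits $B_1,B_2,\dots$.
Say that level $k$ is {\it active} at time $i$ if
$(i-\theta_k)\bmod N_k<r_k$. Let $X_i=B_i$ if some level is active at time
$i$, and $X_i=0$ otherwise. Let $P$ be the distribution of $X=X_1X_2\dots$.

{\it Properties of the construction}. The shift of $X$ is induced by the
measure preserving map $R$ that subtracts $1$ from every phase, modulo its
period, and shifts $B$. Under the iterates of $R$, any finite tuple of phases
runs periodically through all its values, by the Chinese remainder theorem.
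Any finite set of bits $B_i$ is eventually moved off any other. So $R$ is
ergodic by the criterion of Section~\ref{ergodic}, and $P$ is stationary and
ergodic.

Deleting the levels above $K$ changes $X_1\dots X_n$ with probability at most
$n2^{-K}$. Hence $P$ is computable. The probability $p$ that some level is
active at a given time satisfies $0<p\le2^{1-m}$. Given the phases,
$X_1\dots X_n$ has conditional entropy $pn$. Therefore
$0<p\le H\le h(p/2)\le\epsilon$.

Consider the event $E_k=\{t_k<\theta_k\le2t_k\}$. Its probability is
$t_k/N_k\ge2^{-2k-1}$. On $E_k$, level $k$ is inactive throughout $[1,t_k]$
and active throughout $(2t_k,r_k]$. Without conditioning, level $k$ is active
somewhere in $[1,t_k]$ with probability at most $(r_k+t_k)/N_k\le2^{1-k}$.

{\it An auxiliary measure}. Fix $n_0$ with $\sigma(n_0)\ge3$. By (\ref{semi}),
if $Q(x)\le P(x)$, then the same inequality holds for $x0$ or for $x1$.
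So there is a string $u$ of length $n_0$ with $Q(x)\le P(x)$ for all prefixes
$x$ of $u$. In particular, $P(u)\ge Q(u)>0$.

There are countably many universal codes. List them, not necessarily
effectively, as $\phi^{(1)},\phi^{(2)},\dots$, and put
$$
D_{j,n}=\{\omega: l(\phi^{(i)}_n(\omega^n))>(H+1/j)n
\mbox{ for some }i\le j\}.
$$
For each $j$ we have $P(D_{j,n})\to0$ as $n\to\infty$. Put $k_0=0$ and
$c_j=(k_{j-1}+1)^2$. Choose $m\le k_1<k_2<\dots$ successively so that
$t_{k_1}\ge n_0$, $2^{2-k_1}\le P(u)/2$, and
\begin{equation}\label{wait}
2^{c_j}P(D_{j,t_{k_j}})\le2^{-j}\quad\mbox{for all }j\ge1.
\end{equation}
Let $\mu$ be the distribution of $X$ when each phase $\theta_{k_j}$, $j\ge1$,
is conditioned on $E_{k_j}$, all variables remaining independent.

\begin{lemma}\label{dominate}
If $l(x)\le t_{k_j}$, then $\mu(x)\le2^{c_j}P(x)$. Also, $\mu(u)\ge P(u)/2$.
\end{lemma}
{\it Proof}. Define $X'$ like $X$, but with the levels $k_j,k_{j+1},\dots$
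deleted. Let $G$ be the event that none of these levels is active in
$[1,t_{k_j}]$. Then $G$ is independent of $X'$, and
$\Pr(G)\ge1-2^{2-k_j}\ge1/2$. On $G$ the processes $X$ and $X'$ agree up to
time $t_{k_j}$. Hence $\Pr(x\subset X')\le2P(x)$.

The conditions defining $\mu$ imply $G$, so
$$
\mu(x)=\Pr(x\subset X'\mid E_{k_1}\cap\dots\cap E_{k_{j-1}})
\le2P(x)\prod_{i=1}^{j-1}2^{2k_i+1}\le2^{c_j}P(x).
$$
Here we used $1+\sum_{k=1}^K(2k+1)=(K+1)^2$. Taking $j=1$, we also get
$\mu(u)=\Pr(u\subset X')\ge P(u)-2^{2-k_1}\ge P(u)/2$.
$\triangle$

\medskip
{\it Choice of $\omega$}. We use Ville's maximal inequality, whose proof is
as follows. The minimal strings $x\supseteq u$ with $Q(x)>4\mu(x)$ form a
prefix-free set. By (\ref{semi}), their values $Q(x)$ sum to at most $Q(u)$.
So their total $\mu$-measure is at most $Q(u)/4\le P(u)/4\le\mu(u)/2$.
Thus the sequences $\omega\supset u$ with
\begin{equation}\label{ville}
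2^{-Km(\omega^n)}\le Q(\omega^n)\le4\mu(\omega^n)
\quad\mbox{for all }n\ge n_0
\end{equation}
form a set of positive $\mu$-measure. By Lemma~\ref{dominate} and
(\ref{wait}), $\mu(D_{j,t_{k_j}})\le2^{-j}$. By the Borel--Cantelli lemma, we
can choose such an $\omega$ lying in only finitely many of the sets
$D_{j,t_{k_j}}$.

For $n\le n_0$, inequality (\ref{defic-P}) holds by the choice of $u$.
For $n>n_0$, take the least $j\ge1$ with $n\le t_{k_j}$. Then
$\sigma(n)\ge c_j+2$, by the choice of $n_0$ if $j=1$ and by (\ref{speed}) if
$j>1$. Now (\ref{defic-P}) follows from (\ref{ville}) and
Lemma~\ref{dominate}.

Next let $k=k_j$ and $n=r_k$. Under $\mu$, the bits $X_i$ with $2t_k<i\le n$
are independent and fair. So $\mu(\omega^n)\le2^{-(n-2t_k)}$, and
(\ref{ville}) gives $Km(\omega^n)\ge(1-2^{1-k})n-2$. Therefore
$\limsup Km(\omega^n)/n\ge1$.

By the choice of $\omega$, every universal code satisfies
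$\liminf l(\phi_n(\omega^n))/n\le H\le\epsilon$. Finally, $\omega^n$ can be
recovered from $n$ and its codeword, so
$$
Km(\omega^n)\le l(\phi_n(\omega^n))+O(\log n).
$$
This transfers the bound on the upper limit to every universal code. Since a
universal code exists, it also transfers the bound on the lower limit to $Km$.
$\triangle$

\appendix

\section{Auxiliary notions and facts}\label{app}

\subsection{Algorithmic randomness}\label{random}

We write $x\subseteq y$ if $x$ is a prefix of $y$. The set of infinite
extensions of a string $x$ is $\Gamma_x$, and $P(x)$ stands for $P(\Gamma_x)$.
A measure $P$ is computable if $P(x)$ can be computed from $x$ to any
precision.

A monotone machine reads input bits and prints output bits, both from left to
right. Let $\psi(p)$ be the finite or infinite output it produces from the
input string $p$. Thus $p\subseteq q$ implies $\psi(p)\subseteq\psi(q)$.
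A transformation is computable if such a machine prints $T\omega$ when fed
$\omega$, for all $\omega$ in its domain. Monotone complexity is
$Km(x)=\min\{l(p):x\subseteq\psi(p)\}$ for a fixed machine that is optimal up
to an additive constant (see~\cite{DH10}). The proofs above work for every
such machine.

The function $Q$ is the usual a priori semimeasure, also used
in~\cite{Vyu11}:
$$
Q(x)=L(U_x),\qquad U_x=\bigcup\{\Gamma_p:x\subseteq\psi(p)\}.
$$
A shortest program for $x$ contributes to $U_x$ an interval of measure
$2^{-Km(x)}$. The sets $U_{x0}$ and $U_{x1}$ lie in $U_x$. They are disjoint,
because comparable inputs have comparable outputs. This proves (\ref{semi}).

\subsection{Ergodic transformations}\label{ergodic}

A measure preserving transformation $R$ is ergodic if every invariant set has
measure $0$ or $1$. We use the following textbook criterion
(\cite{Wal82}, Theorem~1.17). On a countable product of finite sets, $R$ is
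ergodic if
$$
\frac1n\sum_{i=0}^{n-1}\Pr(C\cap R^{-i}D)\to\Pr(C)\Pr(D)
$$
for all cylinders $C$ and $D$.

A measure on $\Omega$ is stationary (ergodic) if the left shift preserves it
(is ergodic for it). The entropy of a stationary measure is the limit of
$1/n$ times the Shannon entropy of the first $n$ bits. It does not exceed the
entropy of the first bit.

\end{document}
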